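\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_s-\tfrac12\partial_{xx})}

\title{Branching Brownian Motion:\\ Exact Growth Along Arbitrary Unscaled Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
We count the particles of a dyadic branching Brownian motion that stay within distance $L(t)$ of a path $f(t)$, assuming only that $f$ and $L$ are continuous. If the expected count grows exponentially, then the count divided by its expectation converges almost surely, and the limit is positive exactly on survival. For bounded $L$ we also settle the critical case: survival is possible if and only if the reciprocal of the expected count is integrable, and the same limit theorem then holds. For unbounded $L$, no subexponential lower bound on the expectation would suffice.

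\section{Introduction}

Harris and Roberts \cite{HR08} asked how many particles of a branching Brownian motion (BBM) with branching rate $r$ remain within a fixed distance $L$ of a path $f$. For $f\in C^2$ with $\int_0^t|f''|=o(t)$, they showed that the answer is governed by
\begin{equation}\label{HR}
rt-\frac{\pi^2t}{8L^2}-\frac12\int_0^tf'(s)^2ds.
\end{equation}
If the lower linear growth rate of (\ref{HR}) is negative, the population dies out. If it is positive, then on survival the logarithm of the population has the same upper and lower linear rates as (\ref{HR}). In \cite{HR12} they allowed a variable radius $L\in C^2$, subject to
\[(|f'(t)|+|L'(t)|)L(t)+\int_0^t(|f''|+|L''|)L\,ds=o(t),\]
and added logarithmic asymptotics for the survival probability and some critical examples. These results exclude paths as simple as $\sin t$, and \cite{HR08} ends by asking whether almost sure growth rates exist in general. They also leave the general critical case open, and locate the population only to within a factor $e^{o(t)}$.

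We remove all the conditions on $f$ and $L$ other than continuity, and replace the factor $e^{o(t)}$ by an almost sure limit. For bounded $L$, which includes the setting of \cite{HR08}, we give a necessary and sufficient condition for survival. It has the form found by Agresti \cite{Ag} and Kersting \cite{Ker} for Galton--Watson processes in varying environment, and by Dolgopyat et al.\ \cite{DHKP} for finitely many types. Their non-degeneracy assumptions are not available here, since a continuous tube may kill an arbitrarily large proportion of the particles in an arbitrarily short time.

The proofs rest on the fact that each section of the tube is an interval. This gives a Harnack inequality that does not see the shape of the tube, and from it a ratio limit theorem (Section \ref{setup}). It also forces a Brownian motion conditioned to stay in the tube to avoid places where the expected density of particles is low (Section \ref{growth}). Finally, it makes the survival probability log-concave in an extra killing rate, which lets us identify the event on which the limit is positive (Section \ref{agree}).

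\section{Main results}

\subsection{Initial definitions}
The BBM starts with one particle at the origin. Particles move as standard Brownian motions and split in two at rate $r>0$. We write $N(t)$ for the particles alive at time $t$, $X_u(s)$ for the position of $u$ or its ancestor at time $s$, and $(\Fg_t)$ for the natural filtration.

Throughout, $f:[0,\infty)\to\Rb$ and $L:[0,\infty)\to(0,\infty)$ are continuous and $|f(0)|<L(0)$. The \emph{tube} has sections $I_t=(f(t)-L(t),f(t)+L(t))$. Set
\[\hat N(t)=\{u\in N(t):X_u(s)\in I_s\ \forall s\le t\},\qquad \Upsilon=\inf\{t:\hat N(t)=\emptyset\}.\]
Let $p(t)$ be the probability that one Brownian motion from $0$ stays in the tube until time $t$. It is positive and continuous in $t$. Define
\[m(t)=\Eb|\hat N(t)|=e^{rt}p(t),\qquad S=\liminf_{t\to\infty}\frac1t\log m(t).\]

\subsection{The main results}

\begin{thm}\label{main}
The following hold for every tube.
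\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $r$, such that for all $t\ge0$
\[e^{-C(1+t)^{1/3}}\min_{s\le t}m(s)\le\Pb(\Upsilon>t)\le\min_{s\le t}m(s).\]
In particular, if $S<0$ then $\Upsilon<\infty$ almost surely.
\item[(ii)] If $S>0$, then there is a random variable $W$ with mean one such that
\begin{equation}\label{KS}
\frac{|\hat N(t)|}{m(t)}\to W\ \text{ a.s.\ and in }L^1,\qquad \{W>0\}=\{\Upsilon=\infty\}\ \text{ a.s.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{bounded}
Suppose that $L(t)\le\bar L<\infty$ for all $t$, and let
\[R(t)=\frac1{m(t)}+r\int_0^t\frac{ds}{m(s)}.\]
There is $c=c(r,\bar L)>0$ such that $c/R(t)\le\Pb(\Upsilon>t)\le1/R(t)$ for all $t$. Moreover
\[\Pb(\Upsilon=\infty)>0\iff\int_0^\infty\frac{dt}{m(t)}<\infty,\]
and in that case (\ref{KS}) holds, with convergence also in $L^2$.
\end{thm}

Section \ref{limits} shows that neither the exponent $1/3$ nor the growth condition $S>0$ in Theorem \ref{main} can be improved. We do not give a survival criterion for unbounded tubes with $S=0$.

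\section{Examples}

\begin{ex}\label{smooth}
Let $L$ be constant and $f\in C^2$ with $f(0)=0$. By Girsanov's theorem, for a Brownian motion $B$,
\[p(t)=\Eb\big[e^{-\int_0^tf'dB-\frac12\int_0^tf'^2ds};\ |B_s|<L\ \forall s\le t\big].\]
Integrating by parts, $\log m(t)$ differs from (\ref{HR}) by at most $L|f'(t)|+L\int_0^t|f''|+O(1)$. So Theorem \ref{main} contains the main theorem of \cite{HR08}.
\end{ex}

\begin{ex}
Let $L$ be constant, let $\lambda>0$ satisfy $r=\lambda^2/2+\pi^2/8L^2$, and take $f(t)=\lambda t-\beta\log(1+t)$. Then $S=0$, and $m(t)\asymp(1+t)^{\lambda\beta}$ by Example \ref{smooth}. Survival is possible if and only if $\lambda\beta>1$, and the surviving population is then of order $t^{\lambda\beta}$. The probability $\Pb(\Upsilon>t)$ is of order $1/\log t$ if $\lambda\beta=1$, and of order $t^{\lambda\beta-1}$ if $\lambda\beta<1$.
\end{ex}

\begin{ex}
Let $f$ and $L$ have period $T$; for instance $f(t)=\sin t$ with $L$ constant. By Lemma \ref{cross} below, the killed transition density over one period from any point is at most a constant times that from $0$. Hence $p((i+j)T)\le Cp(iT)p(jT)$, and $\gamma=-\lim t^{-1}\log p(t)$ exists. It is finite by Example \ref{smooth}, applied to a smooth periodic subtube. If $r>\gamma$, then $t^{-1}\log|\hat N(t)|\to r-\gamma$ almost surely on survival. The same conclusion holds when $L$ is constant and $f$ is a typical Brownian path, for which Lv \cite{Lv} proved that $\gamma$ exists and is finite.
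\end{ex}

\section{The single-particle setup}\label{setup}

\subsection{Kernels and a change of measure}
For $x\in I_s$, let $k(s,x;t,y)$ be the transition density of Brownian motion killed on leaving the tube. It is positive for $y\in I_t$, and at most $1$ if $t-s\ge1$. Write $\Pb_{s,x}$ for the law of the BBM started from $x$ at time $s$, and put
\[p_{s,x}(t)=\int k(s,x;t,y)dy,\qquad m_{s,x}(t)=e^{r(t-s)}p_{s,x}(t),\]
\[\rho(s,y)=e^{rs}k(0,0;s,y),\qquad h_t(s,x)=\frac{m_{s,x}(t)}{m(t)}.\]
Thus $\rho$ is the expected density of particles. Under $\Qb^t$, let $\xi$ be a Brownian motion from $0$ conditioned to stay in the tube until time $t$. For $s\le t$ the density of $\xi_s$ is $\rho(s,\cdot)h_t(s,\cdot)$; in particular this function has integral one. We also set
\[Z_t(s)=\sum_{u\in\hat N(s)}h_t(s,X_u(s))=\Eb\Big[\frac{|\hat N(t)|}{m(t)}\Big|\Fg_s\Big].\]

A Brownian motion or bridge, pinned inside the tube, almost surely does not touch an edge without crossing it. Indeed, write it as $\tilde B+\zeta g$, where $\zeta$ is normal and independent of $\tilde B$, and $g$ is deterministic and positive away from the pinned times. Given $\tilde B$, at most one value of $\zeta$ produces such a contact with each edge. Consequently $k$ is the decreasing limit of the kernels obtained by killing only on finite sets of times that increase to a dense set.

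Marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Pr}). Applied to the bridge, with the approximation just described, this shows that $k(s,x;t,y)$ is the Gaussian kernel times a log-concave function of $(x,y)$. In particular $\rho(s,\cdot)$ and $h_t(s,\cdot)$ are log-concave.

\subsection{Moment tools}
For $\Phi=\sum_{u\in\hat N(t)}\phi(X_u(t))$ with $\phi$ bounded, the many-to-two formula (see \cite{HR17}) reads
\begin{equation}\label{two}
\Eb\Phi^2=\int\rho(t,y)\phi(y)^2dy+2r\int_0^t\!\!\int\rho(s,x)(\Eb_{s,x}\Phi)^2dx\,ds.
\end{equation}
It also holds with extra killing, $\rho$ being modified accordingly. Applying it to each particle alive at time $s$ gives
\begin{equation}\label{short}
\Eb\big(\Phi-\Eb[\Phi|\Fg_s]\big)^2\le2e^{2r}\,\Eb\Phi\qquad\text{if }0\le\phi\le1\text{ and }0\le t-s\le2.
\end{equation}

\subsection{Comparing starting points}
The first inequality below is that of Karlin and McGregor \cite{KM}. The second says that killing can only reduce the cross-ratio of the Gaussian kernel. The use of cross-ratios to compare products of positive kernels goes back to Birkhoff \cite{Bi}.

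\begin{lem}\label{cross}
Write $k(x,y)=k(s,x;t,y)$. For $x<x'$ in $I_s$ and $y<y'$ in $I_t$,
\[1\le\frac{k(x,y)k(x',y')}{k(x,y')k(x',y)}\le\exp\Big(\frac{(x'-x)(y'-y)}{t-s}\Big).\]
\end{lem}

\begin{proof}
Let $X,X'$ be independent Brownian motions from $x,x'$. Their sum is independent of $D=X'-X$, and both lie in the tube exactly when $|D|<2L-|X+X'-2f|$. Condition on the sum. The numerator then corresponds to $D_t=b:=y'-y$, and the denominator to $D_t=-b$. Reflecting $D$ after its first zero preserves $|D|$, which gives the first inequality.

The right-hand side is the cross-ratio without killing. So it suffices to couple bridges $D^\pm$ from $x'-x$ to $\pm b$ with $|D^-|\le|D^+|$ throughout. First build both by adding linear functions to the same centred bridge. The sum $D^++D^-$ starts positive and ends at zero. Until its first zero $\tau$ we have $-D^+\le D^-\le D^+$. Given the past at time $\tau$, both $D^-$ and $-D^+$ continue as bridges from $D^-_\tau$ to $-b$. We may therefore replace $D^-$ by $-D^+$ after $\tau$.
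\end{proof}

For $s<T\le t$ and $x\in I_s$, the Markov property gives
\begin{equation}\label{avg}
h_t(s,x)=\int_{I_T}M(y)\rho(T,y)h_t(T,y)dy,\qquad M(y)=\frac{e^{r(T-s)}k(s,x;T,y)}{\rho(T,y)}.
\end{equation}
Let $\Delta=4L(s)L(T)/(T-s)$. Lemma \ref{cross} on $[s,T]$ gives $k(x,y)k(x',y')\le e^\Delta k(x,y')k(x',y)$, whatever the order of the points. Integrating against $\rho(s,x')dx'$ yields $\sup M\le e^\Delta\inf M$. Since (\ref{avg}) is an average of $M$,
\begin{equation}\label{harnack}
e^{-\Delta}h_T(s,x)\le h_t(s,x)\le e^{\Delta}h_T(s,x)\qquad(s<T\le t).
\end{equation}
This shows that $h_t$ converges if $\liminf L(t)/t=0$. Wider tubes need another argument. (For limits of this kind under mixing assumptions, see O\c{c}afrain \cite{Oc}.)

\begin{prop}\label{ratio}
For every tube and all $x,x'\in I_s$, the ratio $p_{s,x'}(t)/p_{s,x}(t)$ converges in $[0,\infty]$ as $t\to\infty$.
\end{prop}

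\begin{proof}
Shift time so that $s=0$, and suppose that $a=x'-x>0$. Put
\[\Lambda(t)=\log\frac{p_{0,x'}(t)}{p_{0,x}(t)},\qquad G_t(y)=\log\frac{k(0,x';t,y)}{k(0,x;t,y)}\quad(y\in I_t).\]
By Lemma \ref{cross}, $G_t$ is nondecreasing with Lipschitz constant $a/t$. For $t'\ge t$, $e^{\Lambda(t')}$ is an average of $e^{G_t}$. Hence
\begin{equation}\label{range}
\inf G_t\le\liminf\Lambda\le\limsup\Lambda\le\sup G_t.
\end{equation}

Let $\nu_t,\nu_t'$ be the laws at time $t$ of the motions from $x,x'$ conditioned to survive until $t$, and let $c_t,c_t'$ be their means. Multiplying a Gaussian density by a log-concave function and normalising does not increase centred absolute moments of order at least one \cite[Theorem 5.1]{BL}. So $\nu_t$ has variance at most $t$, and $\int e^{a|y-c_t|/t}\nu_t(dy)\to1$. The same holds for $\nu_t'$. As $e^{\Lambda(t)}=\int e^{G_t}d\nu_t$ and $e^{-\Lambda(t)}=\int e^{-G_t}d\nu'_t$, we get
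\begin{equation}\label{centre}
\Lambda(t)=G_t(c_t)+o(1)=G_t(c_t')+o(1).
\end{equation}

Suppose that $\liminf\Lambda<\alpha-3\eps$ and $\limsup\Lambda>\alpha+3\eps$ for some $\alpha\in\Rb$ and $\eps>0$. By (\ref{range}), (\ref{centre}) and the Lipschitz bound, whenever $t$ is large and $|\Lambda(t)-\alpha|\le\eps$, both $c_t$ and $c_t'$ are further than $\eps t/a$ from the ends of $I_t$.

Take a large $t_1$ with $\Lambda(t_1)=\alpha$. Let $t_2$ be the first time at which $p_{0,x}(t)/p_{0,x}(t_1)$ or $p_{0,x'}(t)/p_{0,x'}(t_1)$ falls to $e^{-\eps}$. Between $t_1$ and $t_2$ we have $|\Lambda-\alpha|\le\eps$, so $t_2<\infty$. Say that the first ratio is the one to reach $e^{-\eps}$; the other case is identical.

Let $(Y_t)_{t\ge t_1}$ be a free Brownian motion with $Y_{t_1}\sim\nu_{t_1}$, so that $\Eb(Y_t-c_{t_1})^2\le t$. For $t\in[t_1,t_2]$, $\nu_t$ is the law of $Y_t$ given an event of probability at least $e^{-\eps}$. Hence $|c_t-c_{t_1}|\le e^\eps\sqrt t\le\eps t/2a$. So $I_t$ contains all points within $\eps t/2a$ of $c_{t_1}$, and
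\[e^{-\eps}\ge\Pb\big(|Y_t-c_{t_1}|\le\eps t/2a\ \ \forall t\ge t_1\big).\]
The right-hand side tends to one as $t_1\to\infty$, a contradiction.
\end{proof}

\section{Almost sure growth along paths}\label{growth}

\subsection{Controlling the measure change}
The mean $m(t)$ would be misleading if it were carried by paths that cross regions where particles are unlikely to be found. The next proposition rules this out. It is essential that part (i) is uniform in $t$. Write $\ell(z)=z+z^{2/3}$.

\begin{prop}\label{dense}
Let $\lambda,\kappa>0$ and suppose that $p(s)\ge\kappa e^{-\lambda s}$ for all $s\le t$.
\begin{enumerate}
\item[(i)] There are $C,c>0$, depending only on $\lambda$, such that for $1\le s\le t$ and $z\ge\lambda s$,
\[\Qb^t\big(k(0,0;s,\xi_s)<\kappa e^{-\ell(z)}\big)\le Ce^{-cz^{1/6}}.\]
\item[(ii)] For $K\ge16$,
\[\Qb^t\big(k(0,0;n,\xi_n)\ge\sqrt{\lambda/2}\,\kappa e^{-\lambda n-K}\text{ for }n=1,\dots,\lfloor t\rfloor\big)\ge\tfrac1{16}e^{-64\lambda t/K^2}.\]
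\end{enumerate}
\end{prop}

To prove this, we kill only on a finite set of times in $(0,t]$, containing $t$ and the times named in the statement. There is no killing after $t$. Let $v(s,x)$ be the density of the killed motion, taken after the killing at a killing time. It is log-concave in $x$, and between killing times it is a positive solution of the heat equation on $\Rb$. For $\mu\ge\lambda$ put
\[\theta=\sqrt{2\mu},\qquad w=2e^{\mu s}v/\kappa,\qquad Y=\log(\theta/w).\]
The hypothesis gives $\int w(s,x)dx\ge2$ for all $s>0$.

We show that wherever $w$ is small, it is almost as steep as a critical travelling wave. Comparing steepness is an idea of Kolmogorov, Petrovskii and Piskunov (see \cite{Br}). We phrase it as an isoperimetric inequality carried along by the heat flow, in the spirit of Bakry and Ledoux \cite{BaL}.

\begin{lem}\label{steep}
At every time $s>0$, the set $\{Y\le1\}$ carries at least a quarter of the mass of $v$. Between killing times, $\frac12(v_x/v)^2\ge\mu(1-4/Y)$ wherever $Y>1$.
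\end{lem}

\begin{proof}
Define $J$ by $J(0)=0$, $J(u)=\theta/e$ for $u\ge2/e$, and
\[J\big((1+z)e^{-z}\big)=\theta ze^{-z}\qquad(z\ge1).\]
In this parametrisation $J'=\theta(1-1/z)$ and $J''=-\theta e^z/z^3$. So $J$ is nondecreasing and concave, $J'$ is locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{J}
\tfrac12J^2J''+\mu(J-uJ')\ge0\quad\text{a.e.},
\end{equation}
with equality for $u<2/e$. Let $U_+=\int_x^\infty w$, $U_-=\int_{-\infty}^xw$ and $U=U_+\wedge U_-$. We claim that $D:=w-J(U)\ge0$.

Killing preserves this inequality: inside the interval $w$ is unchanged and $U$ decreases, and outside it both vanish. Between killing times, $w$ and $U_\pm$ are annihilated by $\partial_s-\frac12\partial_{xx}-\mu$. Where $U_+=U_-$ we have $U\ge1$, so $J(U)$ is locally constant there. Therefore, almost everywhere and as distributions,
\[(\partial_s-\tfrac12\partial_{xx}-\mu)D=\tfrac12J''(U)w^2+\mu\big(J(U)-UJ'(U)\big).\]
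Where $D<0$ the right-hand side is nonnegative, by (\ref{J}) and $J''\le0$. So $e^{-\mu s}\max(-D,0)$ is a bounded subsolution of the heat equation, by Kato's inequality. It tends to zero almost everywhere as $s$ decreases to the previous killing time, by induction. It also does so as $s\downarrow0$, since then $U\to0$ for $x\neq0$. Hence it vanishes, proving the claim.

If $Y>1$ then $w<\theta/e$, so $U<2/e$. The set $\{U<2/e\}$ has $w$-mass $4/e$ out of a total of at least $2$. Since $1-2/e>1/4$, the first assertion follows.

Now let $Y(s,x)=z>1$ and $u=(1+z)e^{-z}$. Then $w(x)<J(u)$, so $U(x)<u$; say $U_+(x)<u$. Choose $x_0<x$ with $U_+(x_0)=u$. Then $U(x_0)=u$, so $w(x_0)\ge\theta ze^{-z}$. By log-concavity, $-w_x\le|w_x(x)/w(x)|\,w$ on $[x_0,x]$. Thus
\[\theta(z-1)e^{-z}\le w(x_0)-w(x)\le|w_x(x)/w(x)|\,(1+z)e^{-z}.\]
Finally, $(z-1)^2/(z+1)^2\ge1-4/z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
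Let $\Qb$ be the law of a Brownian motion $(\xi_s)_{s\ge0}$ conditioned to survive the finitely many killings. It suffices to prove both parts with $v$ and $\Qb$ in place of $k$ and $\Qb^t$, since $v$ and the survival events decrease to their continuous counterparts as the killing times become dense. For $\Psi=v\,\phi(Y)$, differentiation between killing times gives
\begin{equation}\label{Psi}
\heat\Psi=v\big[\tfrac12(v_x/v)^2(\phi'-\phi'')-\mu\phi'\big].
\end{equation}
We set $\Psi=0$ where $v=0$, so that killing multiplies $\Psi$ and $v$ by the same indicator.

(i) Let $H_s=\log(\kappa/v(s,\xi_s))$, so that $Y(s,\xi_s)=H_s-\mu s+\log(\theta/2)$. Let $1\le s<T$ and suppose that $A=\mu T$ is large, depending on $\lambda$. Since $\lambda\le\mu\le A$, we have $|\log(\theta/2)|\le\sqrt A$.

Take $a=A^{-1/2}$ and $\phi(Y)=e^{aY}$. Where $Y\ge1/a$, Lemma \ref{steep} shows that (\ref{Psi}) is at least $-5a^2\mu\Psi$. Elsewhere it is at least $-ea\mu v$. Hence $e^{5a^2\mu s}(\Psi+ea\mu sv)$ is a nonnegative supersolution, and its value at time $T$ dominates the killed evolution of its value at time $s$. Dividing by $v(T,\cdot)$,
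\[\Qb\big[e^{aY(s,\xi_s)}\big|\xi_T\big]\le e^5\big(e^{aY(T,\xi_T)}+e\sqrt A\big).\]
By Markov's inequality,
\begin{equation}\label{block}
\Qb(H_T\le\mu T,\ H_s>\mu s+K)\le e^7(1+\sqrt A)e^{-K/\sqrt A}.
\end{equation}

We may assume that $z$ is large. Let $T_j=2^js$ and $A_j=\ell(2^jz)$. Apply (\ref{block}) on $[T_j,T_{j+1}]$ with $\mu=A_{j+1}/T_{j+1}\ge\lambda$ and
\[K=A_j-\tfrac12A_{j+1}=(1-2^{-1/3})(2^jz)^{2/3}.\]
This gives $\Qb(H_{T_j}>A_j)\le\Qb(H_{T_{j+1}}>A_{j+1})+Ce^{-c(2^jz)^{1/6}}$. Once $T_j\ge t$,
\[\Qb(H_{T_j}>A_j)\le p(t)^{-1}(\kappa e^{-A_j})^{1/2}\int v(T_j,y)^{1/2}dy.\]
This tends to zero, because $v$ is bounded by the Gaussian density and $A_j\ge\lambda T_j$. Summing over $j$ proves (i).

(ii) Take $\mu=\lambda$ and $g=(1-Y^2/K^2)_+$. Let $\phi=g^2$ for $Y\ge8$, and $\phi=\phi(8)+\phi'(8)(e^{Y-8}-1)$ for $Y\le8$. Then $\phi'$ is Lipschitz and $0\le\phi\le2$.

For $Y\le8$ we have $\phi\ge1/2$, $\phi''=\phi'$ and $|\phi'|\le32/K^2$. So (\ref{Psi}) is at most $64\mu\Psi/K^2$ there. For $8<Y<K$ we have
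\[\phi'=-4Yg/K^2,\qquad\phi''=(8(1-g)-4g)/K^2\ge\phi'.\]
By Lemma \ref{steep}, the bracket in (\ref{Psi}) is then at most
\[\mu\big[-4\phi'/Y-(1-4/Y)\phi''\big]\le\mu(24g-4)/K^2\le36\mu g^2/K^2.\]
Thus $\frac12e^{-64\mu s/K^2}\Psi$ is a subsolution, is at most $v$, and vanishes where $Y\ge K$. By comparison, it is at most the density of the motion that is also killed on $\{Y\ge K\}$ at positive integer times. By the first assertion of Lemma \ref{steep}, $\int\Psi(t,y)dy\ge\frac18\int v(t,y)dy$. This proves (ii).
\end{proof}

\subsection{Survival probabilities}
The constants in the next proposition depend on the tube only through $\bar L$, and only in (iii). This uniformity will be needed in Section \ref{agree}. The upper bound in (iii) is analogous to Lyons' resistance bound for percolation on trees \cite{Ly}.

\begin{prop}\label{surv}
Let $E_t=\{|\hat N(t)|\ge m(t)/4\}$.
\begin{enumerate}
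\item[(i)] $\Pb(\Upsilon>t)\ge e^{-C(r)(1+t)^{1/3}}\min_{s\le t}m(s)$.
\item[(ii)] For $\eps\in(0,r)$, $\Pb(E_t)\ge c(r,\eps)\min_{s\le t}e^{-\eps s}m(s)$.
\item[(iii)] $\Pb(\Upsilon>t)\le1/R(t)$. If $L\le\bar L$, then $\Eb Z_t(t)^2\le C(r,\bar L)R(t)$ and $\Pb(E_t)\ge c(r,\bar L)/R(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Given numbers $b_n>0$, let $\Phi$ count the $u\in\hat N(t)$ with $\rho(n,X_u(n))\ge b_n$ for $n=1,\dots,\lfloor t\rfloor$. Then $\Eb\Phi=\beta m(t)$, where $\beta$ is the $\Qb^t$-probability that $\xi$ meets the same conditions. If $n=\lfloor s\rfloor+2\le t$, then since $k(s,x;n,y)\le1$,
\[\Eb_{s,x}\Phi\le e^{2r}\int_{\{\rho(n,y)\ge b_n\}}m_{n,y}(t)dy\le e^{2r}m(t)/b_n.\]
For the remaining $s$ we have $t-s<2$, so $\Eb_{s,x}\Phi\le e^{2r}$. By (\ref{two}), $\Eb\Phi^2\le C(r)\,\Eb\Phi\,(1+m(t)\sum_{n\le t}1/b_n)$. The Paley--Zygmund inequality gives
\[\Pb\big(|\hat N(t)|\ge\beta m(t)/2\big)\ge c(r)\beta\Big(\frac1{m(t)}+\sum_{n\le t}\frac1{b_n}\Big)^{-1}.\]

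For (i), use Proposition \ref{dense}(ii) with $\lambda=r$, $\kappa=\min_{s\le t}m(s)$, $K=16(1+t)^{1/3}$ and $b_n=\sqrt{r/2}\,\kappa e^{-K}$.

For (ii), take $\lambda=r-\eps$, $\kappa=\min_{s\le t}e^{-\eps s}m(s)$ and $b_n=\kappa e^{rn-\ell(\lambda n+z_0)}$. For $z_0=z_0(\lambda)$ large, Proposition \ref{dense}(i) gives $\beta\ge1/2$. Also $1/m(t)+\sum_n1/b_n\le C(r,\eps)/\kappa$.

For (iii), let $A(s)$ be the expected number of particles in $\hat N(s)$ with a descendant in $\hat N(t)$. Thus $A(s)=\int\rho(s,x)q(s,x)dx$, where $q(s,x)=\Pb_{s,x}(\Upsilon>t)$. The number of such particles increases by one at each fission where both children have descendants in $\hat N(t)$. So $A'=r\int\rho q^2\ge rA^2/m$ almost everywhere. Integrating $(1/A)'\le-r/m$, with $A(0)=\Pb(\Upsilon>t)$ and $A(t)=m(t)$, gives the upper bound.

If $L\le\bar L$, then
\begin{equation}\label{suph}
h_t(s,x)\le\frac{e^{4\bar L^2+r}}{m((s+1)\wedge t)}.
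\end{equation}
This is immediate for $t\le s+1$, and follows from (\ref{harnack}) with $T=s+1$ otherwise. Since $\int\rho h_t=1$, (\ref{two}) gives $\Eb Z_t(t)^2\le CR(t)$. Paley--Zygmund completes the proof.
\end{proof}

\subsection{Almost sure growth}
Since $m$ may fall arbitrarily fast, we discretise time by a clock that also records the killing. Let $\sigma(t)=rt-\log p(t)=2rt-\log m(t)$, which is continuous and strictly increasing. For $\eta\in(0,1)$ define $t_j=t_j(\eta)$ by $\sigma(t_j)=j\eta$.

\begin{lem}\label{grid}
Suppose that $\int_0^\infty dt/m(t)<\infty$. Then $m(t)\to\infty$ and $\sum_j1/m(t_j)<\infty$. If $W$ is finite and $Z_{t_j}(t_j)\to W$ almost surely for every $\eta$, then $Z_t(t)\to W$ almost surely.
\end{lem}

\begin{proof}
As $m(s)\le e^{r(s-t)}m(t)$ for $s\ge t$, we have $1/m(t)\le r\int_t^\infty ds/m(s)\to0$. On $[t_j,t_{j+1}]$, both $rt$ and $\log m(t)$ vary by at most $\eta$. Also $d\sigma/m=2r\,dt/m+d(1/m)$ has finite total mass. So the series converges.

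Let $B_j$ count the fissions during $(t_j,t_{j+1}]$ among all descendants of $\hat N(t_j)$, in the tube or not. For $t\in[t_j,t_{j+1}]$,
\[|\hat N(t_{j+1})|-B_j\le|\hat N(t)|\le|\hat N(t_j)|+B_j.\]
Given $\Fg_{t_j}$, $B_j$ is a sum of $|\hat N(t_j)|$ independent variables, each with mean at most $e^\eta-1$ and variance at most $e^2$. Chebyshev's inequality and Borel--Cantelli give $\limsup B_j/m(t_j)\le(e^\eta-1)W$. Now let $\eta\to0$ along a sequence.
\end{proof}

\begin{prop}\label{convb}
If $L$ is bounded and $\int_0^\infty dt/m(t)<\infty$, then $Z_t(t)$ converges almost surely and in $L^2$.
\end{prop}

\begin{proof}
By (\ref{harnack}), $h_t\to h$ for some $h>0$, and $|h_t-h|\le Ch_t/(t-s)$ at times $s\le t-1$. So $Z(s)=\sum_{u\in\hat N(s)}h(s,X_u(s))=\lim_tZ_t(s)$ is a martingale. It is bounded in $L^2$ by Proposition \ref{surv}(iii). Let $W$ be its limit.

Apply (\ref{short}) to $Z_t(t)-Z_t(t-1)$, and apply (\ref{two}) and (\ref{suph}) to $Z_t(t-1)-Z(t-1)$. This gives
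\[\Eb\big(Z_t(t)-Z(t-1)\big)^2\le\frac C{m(t)}+C\int_0^t\frac{ds}{(1+t-s)^2m(s)},\]
which tends to zero. By Lemma \ref{grid}, it remains to show that the integral is summable along $(t_j)$. The number of $t_j$ in $[s,t]$ is at most
\[1+\frac{\sigma(t)-\sigma(s)}\eta\le1+\frac1\eta\Big(2r(t-s)+\frac{m(s)}{m(t)}\Big).\]
Writing $(1+t_j-s)^{-2}=\int_{t_j}^\infty2(1+t-s)^{-3}dt$, we bound the sum by
\[C\int_0^\infty\!\!\int_s^\infty\Big(\frac1{(1+t-s)^2m(s)}+\frac1{(1+t-s)^3m(t)}\Big)dt\,ds<\infty.\qedhere\]
\end{proof}

For unbounded tubes we need a substitute for (\ref{suph}). Let $\bar h(n,x)=\sup_{t\ge n}h_t(n,x)$. In the rest of this section, constants may depend on the tube.

\begin{lem}\label{env}
Suppose that $S>0$. For all large integers $n$ there is a set $V_n\subset I_n$, of Lebesgue measure at most $Cn$, such that
\[\bar h(n,\cdot)\le Ce^{-cn}\text{ on }V_n,\qquad\int_{I_n\setminus V_n}\rho(n,y)\bar h(n,y)dy\le Ce^{-cn^{1/6}}.\]
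For these $n$, $h_t(n,x)$ converges as $t\to\infty$ for almost every $x$. Also $\liminf_th_t(s,x)>0$ for all $s>0$ and $x\in I_s$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,S)$, and let $\lambda=r-\eps$ and $\kappa=\inf_se^{-\eps s}m(s)>0$. Proposition \ref{dense}(i), with $z=\lambda n+\eps n/4+j/2$, gives
\[\Qb^t\big(\rho(n,\xi_n)<e^{\eps n/2-j}\big)\le Ce^{-c(n+j)^{1/6}}\le\tfrac12\]
for large $n$, all $j\ge0$ and all $t\ge n$.

We first take the supremum over $t$ inside this estimate. Let $y_j=\sup\{y:\rho(n,y)\ge e^{\eps n/2-j}\}$. Then $y_j\uparrow\sup I_n$, and the gaps $y_{j+1}-y_j$ are nonincreasing by log-concavity. Let $\pi=\rho(n,\cdot)h_t(n,\cdot)$, with distribution function $F$. Since $\pi$ is log-concave, so is $F$, and hence $\pi/F$ is nonincreasing. As $F(y_0)\ge1/2$, we get $\pi(y)\le2\pi(y')$ for $y\ge y'\ge y_0$. So for $y\in[y_{j+1},y_{j+2}]$,
\[(y_{j+2}-y_{j+1})\pi(y)\le2\int_{y_j}^{y_{j+1}}\pi\le Ce^{-c(n+j)^{1/6}}.\]
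Take the supremum over $t$, sum over $j$, and treat the left tail in the same way. With $D_n=\{y:\rho(n,y)\ge e^{\eps n/2-1}\}$, we obtain
\begin{equation}\label{tail}
\int_{I_n\setminus D_n}\rho(n,y)\bar h(n,y)dy\le Ce^{-cn^{1/6}}.
\end{equation}

For $t\ge n+1$, split $h_t(n,x)=e^r\int k(n,x;n+1,y)h_t(n+1,y)dy$ according to whether $y\in D_{n+1}$, and use $k\le1$ and $\int\rho h_t=1$ on $D_{n+1}$. For $n\le t<n+1$, use $h_t(n,x)\le e^r/m(t)$. We find that $\bar h(n,x)\le a_n+g_n(x)$, where
\[a_n=Ce^{-\eps n/2},\qquad g_n(x)=e^r\int_{I_{n+1}\setminus D_{n+1}}k(n,x;n+1,y)\bar h(n+1,y)dy.\]
By (\ref{tail}), $\int\rho(n,x)g_n(x)dx\le Ce^{-cn^{1/6}}$. Set $V_n=D_n\cap\{g_n\le a_n\}$. Then $\bar h\le2a_n$ on $V_n$ and $\bar h\le2g_n$ on $D_n\setminus V_n$, which gives both bounds. The length of $D_n$ is $O(n)$ because $\rho(n,y)\le e^{rn-y^2/2n}$.

In particular, $\rho(n,\cdot)\bar h(n,\cdot)$ is integrable. In (\ref{avg}) take $T=n>s$, and choose $\delta>0$ with $\int_{\{M<\delta\}}\rho\bar h\le1/2$. Then $h_t(s,x)\ge\delta/2$ for all $t\ge n$. Finally,
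\[\frac1{h_t(n,x)}=\int\rho(n,y)\frac{h_t(n,y)}{h_t(n,x)}dy\]
converges by Proposition \ref{ratio} and dominated convergence. The limit is nonzero wherever $\bar h(n,x)<\infty$.
\end{proof}

\begin{prop}\label{convg}
If $S>0$, then $Z_t(t)$ converges almost surely and in $L^1$.
\end{prop}

\begin{proof}
Let $\Phi_n(y)=\sum_{u\in\hat N(n-1)}e^rk(n-1,X_u(n-1);n,y)$, which has mean $\rho(n,y)$. Let $d_n(y)=\Phi_n(y)-\Eb[\Phi_n(y)|\Fg_{n-2}]$. Then $\Eb|d_n(y)|\le2\rho(n,y)$, and $\Eb d_n(y)^2\le C\rho(n,y)$ by (\ref{short}). For $t\ge n$,
\[Z_t(n-1)-Z_t(n-2)=\int d_n(y)h_t(n,y)dy.\]
By Lemma \ref{env}, $\int_{V_n}\rho h_t^2\le Ce^{-cn}$. So Cauchy--Schwarz gives
\[\Xi_n:=\sup_{t\ge n}|Z_t(n-1)-Z_t(n-2)|\le\Big(Ce^{-cn}\int_{V_n}\frac{d_n^2}\rho\Big)^{1/2}+\int_{I_n\setminus V_n}|d_n|\bar h.\]
Hence $\Eb\Xi_n\le Ce^{-cn^{1/6}}$ for large $n$, which is summable.

For each fixed large $n$, $Z_t(n)$ converges as $t\to\infty$, almost surely and in $L^1$, by Lemma \ref{env}. For $t\ge n+1$,
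\[|Z_t(\lfloor t\rfloor-1)-Z_t(n)|\le\sum_{i\ge n+2}\Xi_i.\]
Therefore $Z_t(\lfloor t\rfloor-1)$ converges, almost surely and in $L^1$. By (\ref{short}), $\Eb(Z_t(t)-Z_t(\lfloor t\rfloor-1))^2\le C/m(t)$, and Lemma \ref{grid} completes the proof.
\end{proof}

\section{Showing that $W=0$ agrees with extinction}\label{agree}

We must exclude survival with a population much smaller than the mean. The key fact is that a surviving population can withstand a little extra killing. Let each particle receive marks at rate $\eps\ge0$, independently of everything else. Let $\Omega_\eps$ be the event that some infinite line of descent stays in the tube and has no mark. By K\"onig's lemma, $\Omega_\eps$ is the decreasing limit of the corresponding events up to time $t$. In particular $\Omega_0=\{\Upsilon=\infty\}$.

The proof below alternates diffusion and reaction steps, a device used by Lions \cite{Li} to prove log-concavity in space for semilinear equations. We treat $\eps$ as an additional variable.

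\begin{lem}\label{thin}
For every tube, $\eps\mapsto\Pb(\Omega_\eps)$ is log-concave on $[0,\infty)$. If $S>0$, then $\Pb(\Omega_\eps)\to\Pb(\Upsilon=\infty)$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
Fix $t$ and let $\delta=t/n$. Round every fission time up to a multiple of $\delta$, and enforce the tube only at multiples of $\delta$. In this model, let $q_j(\eps,x)$ be the probability that a particle at $x$ at time $j\delta$ has an unmarked surviving line until $t$. Each step produces a geometric number of children, so $q_n=1$ and
\[q_j(\eps,x)=e^{-\eps\delta}\int_{I_{(j+1)\delta}}\frac{e^{-(y-x)^2/2\delta}}{\sqrt{2\pi\delta}}\Big(\frac{e^{-r\delta}}{q_{j+1}(\eps,y)}+1-e^{-r\delta}\Big)^{-1}dy.\]
Sums of log-convex functions are log-convex. By induction and Pr\'ekopa's theorem, each $q_j$ is jointly log-concave in $(\eps,x)$.

Couple the models by using one genealogical tree. Give each particle a Brownian motion and a Poisson process of marks on $[0,\infty)$, whose increments it uses during its rounded lifetime. As $n\to\infty$, the finitely many paths on $[0,t]$ converge uniformly, and the marks on each line are eventually unchanged. Almost surely no limiting path touches an edge without crossing it. So $q_0(\eps,0)$ converges to the probability of unmarked survival until $t$ in the original model. Letting $t\to\infty$ proves the first claim.

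Now let $0<\eps_0<S$. Ignoring positions, the unmarked particles form a birth--death tree. It is infinite with probability $1-\eps_0/r$, and its infinite lines then form a Yule tree of rate $r-\eps_0$. A BBM with rate $r-\eps_0$ survives in the tube with positive probability, by Proposition \ref{surv}(ii). So $\Pb(\Omega_{\eps_0})>0$, and the second claim follows from
\[\Pb(\Omega_0)\ge\Pb(\Omega_{\alpha\eps_0})\ge\Pb(\Omega_0)^{1-\alpha}\Pb(\Omega_{\eps_0})^\alpha\qquad(0<\alpha<1).\qedhere\]
\end{proof}

\begin{prop}\label{pos}
Under the hypotheses of Proposition \ref{convb} or Proposition \ref{convg}, the limit $W$ satisfies $\{W>0\}=\{\Upsilon=\infty\}$ almost surely.
\end{prop}

\begin{proof}
Take $\eps=0$ in the first case and any $\eps\in(0,r)$ in the second. Let $q(n,x)=\Pb_{n,x}(\Omega_\eps)$. A first moment bound gives $q(n,x)\le e^{-\eps(s-n)}m_{n,x}(s)$ for all $s\ge n$. Apply Proposition \ref{surv} to the tube seen from $(n,x)$, using (iii) in the first case and (ii) in the second. There is $c\in(0,1)$, independent of $n$, $x$ and $t$, such that
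\[\Pb_{n,x}\big(|\hat N(t)|\ge m_{n,x}(t)/4\big)\ge c\,q(n,x).\]
So with probability at least $cq(n,x)$, this event occurs for infinitely many integers $t$. Now $\liminf_t m_{n,x}(t)/m(t)>0$, by (\ref{harnack}) or Lemma \ref{env}. Hence if this happens for the descendants of any $u\in\hat N(n)$, then $W>0$.

Include the marks in $\Fg_n$ and write $q_u=q(n,X_u(n))$. Then
\[\Pb(W>0|\Fg_n)\ge1-\prod_{u\in\hat N(n)}(1-cq_u)\ge c\Big(1-\prod_{u\in\hat N(n)}(1-q_u)\Big)\ge c\,\Pb(\Omega_\eps|\Fg_n),\]
where the middle inequality holds by concavity in $c$. By L\'evy's zero--one law, $W>0$ almost surely on $\Omega_\eps$. Letting $\eps\downarrow0$ with Lemma \ref{thin} in the second case, we get $\Pb(W>0)\ge\Pb(\Upsilon=\infty)$. Since $W=0$ on extinction, the two events agree.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bounded}]
The upper bound in Theorem \ref{main}(i) is Markov's inequality, and the lower bound is Proposition \ref{surv}(i). Part (ii) follows from Propositions \ref{convg} and \ref{pos}.

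The bounds in Theorem \ref{bounded} come from Proposition \ref{surv}(iii). By Lemma \ref{grid}, $R$ is bounded if $\int_0^\infty dt/m(t)<\infty$, and otherwise $R(t)\to\infty$. This gives the survival criterion. Propositions \ref{convb} and \ref{pos} give the limit theorem.
\end{proof}

\section{Sharpness of the results}\label{limits}

In this section $\theta=\sqrt{2r}$ and $B$ is a Brownian motion from $0$.

\begin{ex}
Let $f(t)=\theta t$, and let $L$ be concave with $(1+t)^{2/3}\le L(t)=o(t)$. We show that $m(t)\ge e^{\theta L(t)/5}$ for large $t$ and that survival has positive probability, but that $|\hat N(t)|/m(t)\to0$ in probability. Every locally bounded function that is $o(t)$ has a concave $o(t)$ majorant. So no condition of the form $m(t)\ge e^{g(t)}$ with $g(t)=o(t)$ can replace $S>0$ in Theorem \ref{main}(ii), and (\ref{KS}) in Theorem \ref{bounded} can fail for unbounded $L$.

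With $\delta=L(t)/2t$, Girsanov's theorem gives
\[m(t)=\Eb\big[e^{-\theta(B_t-\delta t)+\delta B_t-\delta^2t/2};\ |B_s-\delta s|<L(s)\ \forall s\le t\big].\]
By concavity, $\delta s\le L(s)/2$ for $s\le t$. Restricting to the event $\{|B_s|<L(s)/4\ \forall s\ge0\}$, which has positive probability, gives the bound on $m$. Survival is possible in the subtube with centre $\frac12+\theta t-\frac12(1+t)^{2/3}$ and radius $\frac12(1+t)^{2/3}$, by \cite[Theorem 3]{HR12}.

Let $g(s,x)$ be the probability that a Brownian motion with drift $\theta$ from $(s,x)$ stays in the tube forever. Then $g(0,0)>0$. By Girsanov's theorem, $h^*(s,x)=e^{\theta x-2rs}g(s,x)/g(0,0)$ satisfies (\ref{avg}) in place of $h_t$, and $\int\rho h^*=1$. As in (\ref{harnack}), $h_t(s,x)\le e^{4L(s)L(t)/(t-s)}h^*(s,x)$. Therefore
\[\limsup_{t\to\infty}\Eb[Z_t(t)\wedge1]\le\Eb\Big[1\wedge\frac1{g(0,0)}\sum_{u\in N(s)}e^{\theta X_u(s)-2rs}\Big].\]
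The sum is the critical additive martingale, which tends to zero almost surely as $s\to\infty$ (see \cite{Ky}). This proves the claim.
\end{ex}

\begin{ex}
Let $I_t=(\theta t-1,\theta t+1+t)$. Then
\[m(t)=\Eb\big[e^{-\theta B_t};\ -1<B_s<1+s\ \forall s\le t\big]\ge c(1+t)^{-3/2}.\]
Indeed, $B$ stays above $-1$ and ends below $0$ with probability of this order. Given that event and the endpoint, $1+B$ is a three-dimensional Bessel bridge, which stays below $2+s$ with probability bounded away from zero. On the other hand, Kesten \cite{Kes} showed that killing on the lower edge alone gives a survival probability of at most $e^{-ct^{1/3}}$ for large $t$. So the exponent $1/3$ in Theorem \ref{main}(i) cannot be lowered.
\end{ex}

\end{document}
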